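\documentclass[tbtags,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\HM}{\mathcal{HM}}
\newcommand{\HI}{\mathcal{HI}}
\newcommand{\Hk}{\mathcal{H}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\nega}{neg}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Ribbon tableaux and loops]{Signed enumeration of ribbon tableaux
by cancellation of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gouyou-Beauchamps and Nadeau, extending work of White, constructed a content
preserving signed bijection between hook permutations and pairs of ribbon
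tableaux of the same shape. We give a short proof of their theorem that uses
neither insertion nor growth diagrams: the two families are the fixed point sets
of two sign reversing involutions on a single set of loop diagrams. The same
diagrams yield their companion theorem on hook involutions.
\end{abstract}

\maketitle

\section{Introduction}

Schensted~\cite{Schen} showed bijectively that there are $n!$ pairs of standard
Young tableaux with $n$ cells and a common shape. If the cells are replaced by
ribbons of one fixed size, there are similar correspondences, due to Stanton and
White~\cite{StanWhi} and to Shimozono and White~\cite{ShiWhi}. All of them can be
described by the growth diagrams of Fomin~\cite{Fomin}.

When the sizes of the ribbons vary, tableaux are counted with signs, and the
resulting identity is the orthogonality of the columns of the character table of
the symmetric group. White~\cite{White} proved it by an insertion algorithm, with
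some conditions on the contents. Gouyou-Beauchamps and Nadeau~\cite{GN} obtained
a signed bijection for arbitrary contents. They turn insertion into a list of
local rules, each with its own surgery on ribbons, and run these rules forwards
and backwards in a growth diagram.\medskip

Our purpose is to prove their theorem without any such rules. A pair of ribbon
tableaux is a sequence of jumps of beads on a line, and these jumps can be
chained into loops. We enlarge the set of configurations by letting the loops
ignore one another, and cancel in two ways. One involution reconnects loops that
collide; its fixed points are the pairs of tableaux. The other rotates a loop of
length at least three; its fixed points consist of loops of length two, and such
a loop is nothing but a hook. As in~\cite{GN}, the involution principle of Garsia
and Milne~\cite{GarMil} then produces the correspondence.

The plan comes from the theory of free fermions. The first involution is a
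combinatorial form of Wick's theorem~\cite{Wick}, and the second is a bijective
counterpart of the loop cancellation of Dzyaloshinskii and Larkin~\cite{DL}.
Nothing from that theory is assumed, and the bijections are constructed from
scratch.\medskip

Sections~\ref{sect:rib} to~\ref{sect:hook} contain the definitions and two
classical lemmas, and Section~\ref{sect:results} states the theorems. The heart
of the paper is Section~\ref{sect:loops}, where the two involutions are
constructed. In Section~\ref{sect:bij} we deduce the theorems and compare the
argument with earlier ones. Section~\ref{sect:char} records the consequences for
characters. Appendix~\ref{sect:app} is needed only for hook involutions.

\section{Ribbons}\label{sect:rib}

\subsection{Definitions}

Partitions are identified with their Ferrers diagrams. A \emph{ribbon} is a
nonempty skew shape $\xi/\la$ that is connected through the sides of its cells
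and has no $2\times2$ block. Its \emph{size} is its number of cells. If it meets
$h+1$ rows, its \emph{height} is $h$ and its \emph{sign} is $(-1)^h$.

\begin{definition}
Let $\ka=(k_1,\dots,k_m)$ be a sequence of nonzero integers. A \emph{walk} of
type $\ka$ is a sequence of partitions $\emptyset=\la^0,\la^1,\dots,\la^m$ whose
$t$-th step adds a ribbon of size $k_t$ if $k_t>0$, and removes a ribbon of size
$-k_t$ if $k_t<0$. Its sign $\eps$ is the product of the signs of these ribbons.
\end{definition}

We write $\W_\la(\ka)$ for the set of walks of type $\ka$ that end at $\la$, and
call those of $\W_\emptyset(\ka)$ \emph{closed}. If
$\mu=(\mu_1,\dots,\mu_\ell)$ is a composition, that is, a sequence of positive
integers, then an element $P$ of $\W_\la(\mu)$ is a \emph{ribbon tableau} of
shape $\la$, size $|\la|$, length $\ell$ and \emph{content} $c(P)=\mu$.

\subsection{Ribbons as jumps of beads}

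Call the integers \emph{sites}, and represent a partition $\la$, padded with
zeros, by putting a \emph{bead} on each site $\la_i-i$, $i\geq1$. The beads of
$\emptyset$ fill the negative sites. In general one gets exactly the sets
$\{b_1>b_2>\cdots\}$ with $b_i=-i$ for large $i$, so moving a bead to a vacant
site always gives another partition. The next fact is
classical~\cite[\S2.7]{JK}.

\begin{lemma}\label{lem:beads}
Adding a ribbon of size $k$ and height $h$ is the same as moving a bead from a
site $x$ to a vacant site $x+k$, over exactly $h$ other beads.
\end{lemma}

\begin{proof}
Consecutive rows of a ribbon share exactly one column. So $\xi/\la$ is a ribbon
on rows $p,\dots,q$ if and only if $\xi_p>\la_p$, $\xi_{i+1}-(i+1)=\la_i-i$ for
$p\leq i<q$, and the other rows of $\xi$ and $\la$ agree. This says that the
$q$-th bead from the right jumps to the right and becomes the $p$-th. It passes
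$q-p$ beads, and travels the distance $\sum_i(\xi_i-\la_i)$.
\end{proof}

\section{Signed bijections}\label{sect:sign}

A \emph{signed set} is a finite set $A=A^+\sqcup A^-$, split into positive and
negative elements. An involution on $A$ is \emph{sign reversing} if it changes
the sign of every element that it does not fix.

\begin{definition}
A \emph{signed bijection} $A\sim B$ is a triple $(i_A,i_B,\phi)$, where $i_A$ and
$i_B$ are sign reversing involutions on $A$ and $B$, and $\phi$ is a sign
preserving bijection from the fixed points of $i_A$ to those of $i_B$.
\end{definition}

If $A$ has only positive elements, then $i_A$ must be the identity $Id$. One can
take disjoint unions of signed bijections, and $A\sim B$ gives
$C\times A\sim C\times B$, the sign of a pair being the product of the signs. We
use the involution principle in the following form.

\begin{lemma}[Garsia and Milne~\cite{GarMil}]\label{lem:GM}
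Signed bijections $A\sim X$ and $X\sim B$ determine an explicit signed bijection
$A\sim B$.
\end{lemma}

\begin{proof}
A signed bijection $A\sim B$ amounts to a bijection
$A^+\sqcup B^-\to A^-\sqcup B^+$: send each element to its partner under $i_A$,
$i_B$ or $\phi^{\pm1}$. The two given signed bijections thus form a bijection
$F:A^+\sqcup B^-\sqcup X\to A^-\sqcup B^+\sqcup X$. Apply $F$ repeatedly to an
element of $A^+\sqcup B^-$. As $F$ is injective, no element of $X$ is met twice,
so we end in $A^-\sqcup B^+$. Iterating $F^{-1}$ undoes this.
\end{proof}

\section{Hook permutations, involutions and matchings}\label{sect:hook}

A \emph{hook} is a ribbon $\la/\emptyset$. There are $k$ hooks of size $k$, one
for each height $0,\dots,k-1$. We denote their set by $\Hk_k$ when all are counted
positively, and by $\Hk_k^\pm$ when they carry their signs as ribbons.

\begin{definition}
A \emph{hook permutation} of length $\ell$ is a pair $(H,\s)$, with
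$H=(H_1,\dots,H_\ell)$ a list of hooks and $\s$ a permutation of
$\{1,\dots,\ell\}$. It is positive, it has size $\sum_i|H_i|$, and we set
\[
c(H)=(|H_1|,\dots,|H_\ell|),\qquad c(H,\s)=(|H_{\s(1)}|,\dots,|H_{\s(\ell)}|).
\]
A \emph{hook involution} is such a pair with $\s^2=Id$ and $H_{\s(i)}=H_i$ for
all $i$, now signed by the product of the signs of the $H_i$ with $\s(i)=i$.
Those with $c(H)=\mu$ form the signed set $\HI(\mu)$.
\end{definition}

\begin{definition}
A \emph{hook matching} of type $\ka=(k_1,\dots,k_m)$ is a partition of
$\{1,\dots,m\}$ into pairs $s<t$ with $k_s=-k_t>0$, each pair carrying a hook of
size $k_s$. Hook matchings are positive, and form the set $\HM(\ka)$.
\end{definition}

\section{Main results}\label{sect:results}

The two theorems below are those of \cite[Section~5]{GN}.

\begin{theorem}\label{th:perm}
For all $n,\ell\geq1$, there is an explicit signed bijection $(Id,i,\phi)$ from
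the hook permutations of size $n$ and length $\ell$ to the pairs $(P,Q)$ of ribbon
tableaux of size $n$, length $\ell$ and equal shape, signed by $\eps(P)\eps(Q)$.
The involution $i$ changes neither $c(P)$ nor $c(Q)$, and $\phi(H,\s)=(P,Q)$
implies $c(P)=c(H,\s)$ and $c(Q)=c(H)$.
\end{theorem}

\begin{theorem}\label{th:invol}
For all $n,\ell\geq1$, there is an explicit signed bijection, which preserves
contents, from the hook involutions of size $n$ and length $\ell$ to the ribbon
tableaux of size $n$ and length $\ell$.
\end{theorem}

\section{Loop diagrams}\label{sect:loops}

Fix a type $\ka=(k_1,\dots,k_m)$. An \emph{arrow} with \emph{label} $t$ is a pair
of sites $x_t\to y_t$ with $y_t=x_t+k_t$.

\begin{definition}
A \emph{loop} is a cyclic sequence of arrows with distinct labels, each starting
where the previous one ends, such that
\begin{equation}\tag{$*$}\label{eq:loop}
\text{an arrow ends at a negative site}\iff
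\text{the next arrow has a smaller label.}
\end{equation}
A \emph{diagram} is a set of loops in which each label $1,\dots,m$ is used exactly
once. Its sign is $(-1)^{\cyc+\nega}$, where $\cyc$ is the number of loops and
$\nega$ is the number of arrows that end at a negative site.
\end{definition}

Let $\Lp(\ka)$ be the set of diagrams. Since $k_t\neq0$, a loop has at least two
arrows. By~\eqref{eq:loop} it visits both a negative and a nonnegative site, so
$\Lp(\ka)$ is finite. In a diagram, we write $\tau(t)$ for the label that follows
$t$ in its loop. Thus $\tau$ is a permutation, and $\cyc$ is its number of cycles
$\cyc(\tau)$.

\subsection{The exchange}

\begin{proposition}\label{prop:alpha}
There is a sign reversing involution $\alpha$ on $\Lp(\ka)$ that moves no arrow.
Its fixed points are in sign preserving bijection with $\W_\emptyset(\ka)$, the
arrow $t$ being the $t$-th jump of the walk.
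\end{proposition}

\begin{proof}
Take any arrows $x_t\to y_t$, $1\leq t\leq m$. At each site, list the arrivals and
departures by increasing label. Call \emph{opening} an arrival at a nonnegative
site or a departure from a negative site, and call the other events
\emph{closing}. For $\emptyset$, the vacant sites are the nonnegative ones. So by
Lemma~\ref{lem:beads} the arrows are the jumps of a closed walk exactly when each
list \emph{alternates}, meaning that it is a repetition, possibly empty, of the
pair ``opening, closing''.

On the other hand, to assemble the arrows into a diagram is to match, at each
site, every arrival $t$ with a departure $\tau(t)$. Condition~\eqref{eq:loop}
says that \emph{each opening event is matched with a later closing event}.

Suppose that in a diagram some list has two consecutive opening events. Take the
leftmost such site and the first two such events there, and let $\alpha$ exchange
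their partners. Both partners come after both events, so we get a diagram. The
lists are unchanged, so $\alpha$ is an involution. It reverses signs, because
$\nega$ is unchanged and $\tau$ is multiplied by a transposition.

Let $\alpha$ fix all other diagrams. In these every list alternates, and an
alternating list has just one allowed matching. So the fixed points correspond to
the closed walks, and it remains to compare signs.

In a closed walk, let $V$ be the set of negative sites with a nonempty list. The
beads that move are those starting in $V$; say that the one starting at $v$ ends
at $\pi(v)\in V$. A jump over $h$ beads reverses the order of $h$ pairs of beads,
so the walk has the sign of the permutation $\pi$, namely $(-1)^{|V|+\cyc(\pi)}$.

Define a permutation $\rho$ of the labels by sending each jump to the next jump of
the same bead, and the last jump of the bead starting at $v$ to the first jump of
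the bead starting at $\pi(v)$. Then $\cyc(\rho)=\cyc(\pi)$. If $y_t\geq0$, then
$\rho(t)=\tau(t)$, both being the next departure from $y_t$. At a site of $V$, with
departures and arrivals $d_1<a_1<\dots<d_r<a_r$, we have $\tau(a_i)=d_i$ and
$\rho(a_i)=d_{i+1}$, indices being taken modulo $r$. Hence $\tau^{-1}\rho$ is a
product of $|V|$ disjoint cycles $(a_1\cdots a_r)$, of total length $\nega$.
Taking its sign gives $\cyc(\tau)+\cyc(\pi)\equiv\nega+|V|\pmod 2$, so the walk
and its diagram have the same sign.
\end{proof}

\subsection{The rotation}

The next lemma is the key to the paper. Intervals $[p,q]$ are intervals of
integers.

\begin{lemma}\label{lem:rot}
On the loops with a given set of at least three labels, there is an explicit
involution, the \emph{rotation}, that always changes $\nega$ by $\pm1$.
\end{lemma}

\begin{proof}
Let $a$ be the largest label, and write the loop as
\[
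z_0\xrightarrow{w_1}z_1\xrightarrow{w_2}\cdots\xrightarrow{w_r}z_r
\xrightarrow{\,a\,}z_0,\qquad r\geq2 .
\]
By~\eqref{eq:loop} we have $z_0<0\leq z_r$, so $k=z_r-z_0$ is positive. Delete the
arrow $a$ and repeat the remaining path in both directions: set $w_{i+r}=w_i$ and
$z_{i+r}=z_i+k$ for all $i\in\Z$. Any $r$ consecutive arrows of this infinite path
can be closed up by an arrow labelled $a$, giving
\[
C_j:\qquad z_j\xrightarrow{w_{j+1}}z_{j+1}\xrightarrow{w_{j+2}}\cdots
\xrightarrow{w_{j+r}}z_{j+r}\xrightarrow{\,a\,}z_j .
\]

Call $i\in\Z$ \emph{good} if the statements $z_i<0$ and $w_{i+1}<w_i$ are both true
or both false, and \emph{bad} otherwise. Then $C_j$ satisfies~\eqref{eq:loop} if
and only if $j+1,\dots,j+r-1$ are good and $z_j<0\leq z_{j+r}$. Since $w$ has period
$r$ and $z_j<z_{j+r}$, the last condition means that exactly one of $j$ and $j+r$ is
good. In other words:
\begin{quote}
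\emph{$C_j$ is a loop if and only if the window $[j,j+r]$ contains exactly one bad
integer, and this integer is one of its endpoints.}
\end{quote}

As $r\geq2$, every period of $w$ has an ascent and a descent. As
$z_i\to\pm\infty$ for $i\to\pm\infty$, there are bad integers arbitrarily far in
both directions. So the $r$ good integers of the window $[0,r]$ lie in a
\emph{finite} maximal interval $[p,q]$ of good integers. The two ends of this
interval provide two loops, with windows
\[
[\,p-1,\;p-1+r\,]\qquad\text{and}\qquad[\,q+1-r,\;q+1\,].
\]
One of them is the given loop $C_0$, and we define its rotation to be the other.
Starting from the other gives the same infinite path and the same interval, up to
a shift of the indices. Hence rotation is an involution.

Finally, $\nega(C_j)$ counts the $i\in[j,j+r]$ with $z_i<0$. In both windows, the
$r$ good integers contribute the number of descents in a period of $w$. Since
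$z_j<0\leq z_{j+r}$, the bad integer contributes $1$ in the first window and $0$
in the second.
\end{proof}

\begin{proposition}\label{prop:beta}
There is a sign reversing involution $\beta$ on $\Lp(\ka)$ whose fixed points are in
sign preserving bijection with $\HM(\ka)$.
\end{proposition}

\begin{proof}
If a diagram has loops with three or more arrows, let $\beta$ rotate the one among
them that contains the largest label. The label sets of the loops do not change,
so $\beta$ is a sign reversing involution by Lemma~\ref{lem:rot}. Let $\beta$ fix
the other diagrams. In these, each loop has the form
$x\xrightarrow{s}x+k_s\xrightarrow{t}x$, with $s<t$, $k_t=-k_s$ and
$x<0\leq x+k_s$. We read it as the pair $s<t$ carrying the hook of size $k_s$ and
height $-1-x$. Each such loop adds $2$ to $\cyc+\nega$, so these diagrams are
positive.
\end{proof}

\section{The correspondences}\label{sect:bij}

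\subsection{The case of hook permutations}

\begin{proof}[Proof of Theorem~\ref{th:perm}]
Propositions~\ref{prop:beta} and~\ref{prop:alpha} give
$\HM(\ka)\sim\Lp(\ka)\sim\W_\emptyset(\ka)$. By Lemma~\ref{lem:GM}, for every type
$\ka$,
\begin{equation}\label{eq:main}
\HM(\ka)\sim\W_\emptyset(\ka).
\end{equation}
Let $\mu,\nu$ be compositions of $n$ with $\ell$ parts, and take
$\ka=(\mu_1,\dots,\mu_\ell,-\nu_\ell,\dots,-\nu_1)$. A closed walk of this type
builds a tableau $P$ of content $\mu$, and then takes apart a tableau $Q$ of the
same shape and of content $\nu$. A hook matching pairs each $i\leq\ell$ with
$2\ell+1-\s(i)$, for a permutation $\s$ with $\nu_{\s(i)}=\mu_i$. Writing $H_j$ for
the hook on the pair that contains $2\ell+1-j$, we see that it is the same thing as
a hook permutation with $c(H)=\nu$ and $c(H,\s)=\mu$. These are all positive, so
the involution on them is $Id$. Now take the disjoint union of~\eqref{eq:main} over
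all $\mu$ and $\nu$.
\end{proof}

Unwinding Lemma~\ref{lem:GM} gives the following procedures.\medskip

\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{To compute $\phi(H,\s)$.} Draw its loops of length two. Apply
$\alpha,\beta,\alpha,\dots$ until the map to be applied fixes the diagram. That map
is $\alpha$, and the arrows spell out $(P,Q)$.\smallskip

\textbf{To compute $i(P,Q)$.} Draw the diagram of $(P,Q)$. Apply
$\beta,\alpha,\beta,\dots$ until the map to be applied fixes the diagram. If that map
is $\alpha$, the arrows spell out $i(P,Q)$. If it is $\beta$, then $i$ fixes $(P,Q)$
and the diagram is that of $\phi^{-1}(P,Q)$.
\end{minipage}}\medskip

\noindent\textbf{Example.} Let $H_1=(1,1)$, $H_2=(1)$ and $\s=Id$, so that
$\ka=(2,1,-1,-2)$. The loops are $-2\xrightarrow{1}0\xrightarrow{4}-2$ and
$-1\xrightarrow{2}0\xrightarrow{3}-1$. Site $0$ has two consecutive arrivals, and
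$\alpha$ produces the single loop
\[
-2\xrightarrow{1}0\xrightarrow{3}-1\xrightarrow{2}0\xrightarrow{4}-2 .
\]
To rotate it, we extend the path:
\[
\begin{array}{c|cccccc}
i&-2&-1&0&1&2&3\\ \hline
w_i&1&3&2&1&3&2\\
z_i&-2&-3&-2&0&-1&0\\
&\text{bad}&\text{good}&\text{good}&\text{good}&\text{good}&\text{bad}
\end{array}
\]
The window $[0,3]$ is replaced by $[-2,1]$, which gives
\[
-2\xrightarrow{3}-3\xrightarrow{2}-2\xrightarrow{1}0\xrightarrow{4}-2 .
\]
All lists now alternate. Performing the jumps $1,2,3,4$, we find that $P$ and $Q$
are both equal to $\emptyset\subset(1,1)\subset(1,1,1)$.

\subsection{The case of hook involutions}

Here we need two more facts. The first is due to Shimozono and White, and reading it
off the beads is also a known idea; see van Leeuwen~\cite{vL}.

\begin{lemma}[Shimozono and White~\cite{ShiWhi}]\label{lem:SW}
For every partition $\la$, there is a height preserving bijection from the ribbons of
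size $k$ that can be added to $\la$ to the disjoint union of $\Hk^\pm_k$ and the
ribbons of size $k$ that can be removed from $\la$.
\end{lemma}

\begin{proof}
Let $f(x)$ be the number of beads in $[x,x+k-1]$. As $x$ increases, $f$ goes from
$k$ to $0$ by steps $0,\pm1$. By Lemma~\ref{lem:beads}, the steps from $h+1$ down to
$h$ are the addable ribbons of height $h$, and the steps from $h$ up to $h+1$ are the
removable ones. For each $h\in[0,k-1]$ these steps occur in turn, the first and last
being down. Match each down step with the next up step, and the last down step with
the hook of height $h$.
\end{proof}

The second is a version of~\eqref{eq:main} for walks that do not return to
$\emptyset$, proved in Appendix~\ref{sect:app}. We write $\mu\setminus i$ for the
composition $\mu$ without its $i$-th part, and $(\mu,k)$ for $\mu$ followed by $k$.

\begin{proposition}\label{prop:open}
For every partition $\la$, composition $\mu$ and integer $k\geq1$, there is an explicit
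signed bijection
\[
\W_\la(\mu,-k)\ \sim\ \bigsqcup_{i:\,\mu_i=k}\Hk_k\times\W_\la(\mu\setminus i).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:invol}]
Let $\W(\ka)$ be the union of the $\W_\la(\ka)$ over all $\la$. It suffices to
construct $\HI(\mu)\sim\W(\mu)$ for every composition $\mu$, which we do by induction
on the number of parts. For the empty composition, each side has a single element,
which is positive. Applying Lemma~\ref{lem:SW} to the last ribbon of a tableau, and
then Proposition~\ref{prop:open}, we get
\begin{align*}
\W(\mu,k)&\sim\bigl(\Hk_k^\pm\times\W(\mu)\bigr)\sqcup\W(\mu,-k)\\
&\sim\bigl(\Hk_k^\pm\times\W(\mu)\bigr)\sqcup
\bigsqcup_{i:\,\mu_i=k}\Hk_k\times\W(\mu\setminus i).
\end{align*}
By induction and Lemma~\ref{lem:GM}, we may replace $\W$ by $\HI$ in the last line.
The result is $\HI(\mu,k)$, sorted according to whether $\s$ fixes the last index or
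exchanges it with an index $i$.
\end{proof}

\subsection{Comparison with earlier work}

The proof of Theorem~\ref{th:perm} in~\cite{GN} uses nine operations on ribbons and
fourteen local rules, whose properties are mostly quoted from~\cite{White}
and~\cite{ShiWhi}, followed by an analysis of partly filled growth diagrams.
Section~\ref{sect:loops} replaces all of this. In particular, we never commute an
addition of a ribbon with a removal, which is the basic step of both the bijective
and the algebraic argument of~\cite{GN}. The order of the steps plays no role either,
so~\eqref{eq:main} also covers the oscillating ribbon tableaux of
\cite[Section~10.2]{GN}. Like~\cite{GN}, we rely on the involution principle. We do
not claim that our $\phi$ is the same map as theirs, or that it reduces to Schensted's
when all ribbons are cells.

Khanna and Loehr~\cite{KL} have given a short bijective proof, by means of abaci, of
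the other orthogonality relation, in which two shapes are fixed and the content
varies. The identity behind Theorem~\ref{th:perm} follows from theirs by linear
algebra, but that step does not produce a bijection.

The exchange $\alpha$ is a switch in the style of Lindstr\"om, Gessel and
Viennot~\cite{Lin,GV}, and the use of distinguishable beads to compute signs is
standard; see Loehr~\cite{Loehr}. That sums of long fermion loops cancel is well known
in physics~\cite{DL,KM}. It is usually derived from a Ward identity, by summing over
the positions of one vertex along the loop, and this suggested moving the arrow $a$
in Lemma~\ref{lem:rot}. A related vanishing statement is the main combinatorial lemma
of Soshnikov~\cite{Sosh} on random unitary matrices, and the periodic extension of a
path is familiar from the cycle lemma~\cite{DM}. What we believe to be new is the
rotation, as an explicit involution, and its application to ribbon tableaux.

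\section{Consequences for the character table}\label{sect:char}

By the Murnaghan--Nakayama rule~\cite[\S7.17]{EC2}, the value $\chi^\la_\mu$ of the
irreducible character $\chi^\la$ of the symmetric group on the cycle type $\mu$ is
the sum of the signs of the elements of $\W_\la(\mu)$. As in~\cite{White,GN}, the
theorems therefore give two classical formulas.

\begin{corollary}
Let $\mu,\nu$ be partitions of $n$, and let $m_k$ be the number of parts of $\mu$
equal to $k$. Put $o_k=1$ for odd $k$ and $o_k=0$ for even $k$. With the conventions
$0^0=(-1)!!=1$,
\[
\sum_\la\chi^\la_\mu\chi^\la_\nu=\delta_{\mu\nu}\prod_k k^{m_k}m_k!\,,\qquad
\sum_\la\chi^\la_\mu=\prod_k\sum_{j=0}^{\lfloor m_k/2\rfloor}
\binom{m_k}{2j}(2j-1)!!\,k^j\,o_k^{\,m_k-2j}.
\]
\end{corollary}

\begin{proof}
A signed bijection preserves the sum of the signs. For the first formula, count the
hook matchings in~\eqref{eq:main}; here $\mu$ and $\nu$ may have different lengths.
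For the second, count $\HI(\mu)$ with signs: a transposition of two parts equal to $k$
contributes a factor $k$, and a fixed part contributes $\sum_{h=0}^{k-1}(-1)^h=o_k$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:open}}\label{sect:app}

The partition $\la$ has as many beads on nonnegative sites, say $u_1<\dots<u_d$, as
vacant negative sites, say $v_1<\dots<v_d$. We close each walk that ends at $\la$ by
the jumps $u_1\to v_1,\dots,u_d\to v_d$, and call these arrows \emph{frozen}. They get
the largest labels, and they multiply the sign by a constant $\eps_\la=\pm1$ that
depends only on $\la$. Let $\Lp_\la(\ka)$ be the set of diagrams made of arrows of
type $\ka$ together with the frozen arrows, with signs multiplied by $\eps_\la$. Since
$\alpha$ moves no arrow, Proposition~\ref{prop:alpha} gives
$\Lp_\la(\ka)\sim\W_\la(\ka)$. By Lemma~\ref{lem:GM}, it is enough to prove the
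proposition with $\Lp_\la$ in place of $\W_\la$.

Take a diagram in $\Lp_\la(\mu,-k)$, and let $a$ be the label of the step $-k$. It is
the largest label that is not frozen. There are three cases.\smallskip

\emph{1. The loop of $a$ has two arrows, neither of them frozen.} As in
Proposition~\ref{prop:beta}, it amounts to an index $i$ with $\mu_i=k$ and a hook of
size $k$. Deleting it, and renumbering the other labels in order, is a sign preserving
bijection from these diagrams onto the union of the sets
$\Hk_k\times\Lp_\la(\mu\setminus i)$.\smallskip

\emph{2. The loop of $a$ has at least three arrows, none of them frozen.} These
diagrams cancel in pairs by rotation of this loop.\smallskip

\emph{3. The loop of $a$ contains a frozen arrow.} Consider the maximal string of
consecutive unfrozen arrows of this loop that contains $a$. It runs from a site
$z_0<0$ to a nonnegative site, so it contains arrows other than $a$. Let
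$w_1,\dots,w_r$ be their labels in order, and put $z_i=z_{i-1}+\mu_{w_i}$. The string
ends at $z_r-k\geq0$. For $j\in[0,r]$, let $S_j$ be the string with labels
$w_1,\dots,w_j,a,w_{j+1},\dots,w_r$ that visits the sites
\[
z_0,\ \dots,\ z_j,\ z_j-k,\ \dots,\ z_r-k .
\]
The given string is one of the $S_j$. We determine which of them can be put in its
place.

At the two ends of the string, \eqref{eq:loop} always holds, because frozen labels are
the largest. At the other sites next to $a$, it requires $z_j\geq0$ if $j>0$, and
$z_j<k$ if $j<r$. That is, $j$ must belong to
\[
M=\{0,r\}\cup\{i:0\leq z_i<k\}.
\]
If $i\notin M$, then $z_i$ and $z_i-k$ are both negative or both nonnegative. So the
condition between $w_i$ and $w_{i+1}$ does not depend on $j\in M$, and it holds because
it holds in the given string. Call $i\in M$ a \emph{rise} if $i=0$, or if $0<i<r$ and
$w_i<w_{i+1}$; call it a \emph{fall} otherwise. The remaining conditions say that all
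elements of $M$ below $j$ are rises, and all those above $j$ are falls.

Some $j$ satisfies this, so the rises precede the falls. Moreover $0$ is a rise and $r$
is a fall. Hence exactly two values are allowed, the last rise $j$ and the first fall
$j'$, and we exchange $S_j$ with $S_{j'}$. In passing from $S_j$ to $S_{j'}$, the site
$z_j-k<0$ disappears and the site $z_{j'}\geq0$ appears. The only other changes replace
$z_i-k$ by $z_i$ for $j<i<j'$, and these $i$ are not in $M$. So $\nega$ drops by one
while $\cyc$ is unchanged, and the diagrams of this case cancel in pairs as well.\qed

\end{document}
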